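# The boundary components of minimizing clusters in homogeneous manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Milman and Neeman proved that a perimeter-minimizing cluster in a simply connected homogeneous Riemannian manifold with at most one end has connected boundary. We treat all homogeneous manifolds. The boundary is connected if the manifold is one-ended, or compact with $b_1=0$, and this topological condition is optimal. The boundary then stays connected when any $\mathcal H^{n-2}$-null set is removed. In general, the boundary of a minimizing $k$-cluster has at most $k+1$ components, with equality exactly for parallel slabs. The proofs use no regularity theory or maximum principle. The connectedness statements and the bound $k+1$ also hold for anisotropic energies and for a range of unequal surface tensions.

## 1. Introduction

### Known results

The most general result we know is due to Milman and Neeman [MN, Theorem 1.1]: *on a simply connected homogeneous Riemannian manifold which is compact or one-ended, every perimeter-minimizing cluster has connected boundary.* They observe that this fails on $N\times\mathbb R$ with $N$ compact, and on $\mathbb R^n/\mathbb Z^n$. Their proof uses the structure of tangent cones and the strong maximum principle of Ilmanen and Wickramasekera.

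There are several related results.

- Meeks, Mira, Pérez and Ros [MMPR] showed that an isoperimetric region in a noncompact simply connected homogeneous 3-manifold has connected boundary or is a slab in $\mathbb S^2\times\mathbb R$. For single bubbles under curvature assumptions, see [SZ, BR].
- Large isoperimetric regions in a Riemannian product $N\times\mathbb R$, with $N$ compact, are slabs. This is due to Duzaar and Steffen; see [Ca, RV].
- Double bubbles on flat 2-tori and flat cylinders were classified in [CH+].
- For small volumes in compact manifolds, connectedness of the union of the bubbles is studied in [NP, CP].

### Setting

Throughout, $M$ is a connected homogeneous Riemannian manifold of dimension $n\ge2$. We fix a closed connected group $G$ of isometries acting transitively, for example $\mathrm{Isom}_0(M)$. We write $|A|$ and $P(A)$ for the volume and perimeter of a set.

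Let $k\geq 1$ and $q=k+1$. A *$k$-cluster* is a partition $(\Omega_1,\dots,\Omega_q)$ of $M$ in which $\Omega_1,\dots,\Omega_k$ have finite volume and perimeter. We identify it with the map
$$u=\sum_i 1_{\Omega_i}e_i:\ M\to\Delta:=\{e_1,\dots,e_q\}\subset\mathbb Z^q .$$
Its volume vector is $V(u)=(\int u^i)_{i\le k}$. Its derivative
$$Du=(u^+-u^-)\otimes\nu\ \mathcal H^{n-1}\llcorner J$$
is an $\mathbb R^q$-valued distributional 1-form, carried by the jump set $J$. Its *boundary* is $\Sigma=\operatorname{spt}Du=\bigcup_i\overline{\partial^*\Omega_i}$, as in [MN]. We take $u$ to be locally constant off $\Sigma$.

An *admissible energy* is a functional
$$F(u)=\sum_{i<j}\int_{\partial^*\Omega_i\cap\partial^*\Omega_j}\phi_{ij}(\nu_{ij})\,d\mathcal H^{n-1},$$
where the unit normal $\nu_{ij}$ points from $\Omega_i$ to $\Omega_j$. The $\phi_{ij}$, for $i\ne j$, are positive, locally Lipschitz, $G$-invariant functions on the unit tangent bundle. We require $\phi_{ji}(\nu)=\phi_{ij}(-\nu)$ and
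$$\phi_{ij}<2\phi_{il}\qquad\text{for all } j,l\ne i. \tag{1}$$

The *perimeter* is the case $\phi_{ij}\equiv1$. The anisotropic perimeter of any invariant norm, smooth or crystalline, is also admissible. For $k=1$, condition (1) is vacuous.

A *minimizer* is a cluster whose $q$ cells have positive volume and which minimizes $F$ among clusters with the same volume vector. Perimeter minimizers exist for all volumes, by work of Almgren and Morgan; see [MN, Proposition 3.4].

### Results

**Theorem A.** *Suppose that $M$ is one-ended, or compact with $b_1(M)=0$. Then every minimizer $u$ of an admissible energy has compact connected boundary $\Sigma$. Moreover:*

1. *$\Sigma\setminus S$ is connected for every set $S$ with $\mathcal H^{n-2}(S)=0$.*
2. *$Du$ is indecomposable: if $K$ is a Borel set and the 1-form $Du\llcorner K$ is closed, then $Du\llcorner K$ equals $0$ or $Du$.*

Newly covered manifolds include $\mathbb{RP}^n$, the groups $SO(d)$ for $d\ge3$ and $SL_d(\mathbb R)$ for $d\ge 2$, and $\mathbb T^a\times\mathbb R^b$ for $b\ge2$.

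To describe the remaining manifolds, we define a *height function*. This is a smooth map $f:M\to\mathbb R$ if $M$ is noncompact, or $f:M\to\mathbb R/L\mathbb Z$ if $M$ is compact, such that $df$ is $G$-invariant, $|df|=1$, and the fibres $N_t=f^{-1}(t)$ are compact and connected.

A *slab cluster* is a $k$-cluster with nonempty cells whose boundary consists of $k+1$ fibres of a height function. Its bubbles are therefore adjacent slabs.

**Theorem B.** *Let $M$ be arbitrary, and let $u$ be a minimizing $k$-cluster for an admissible energy. Then $\Sigma$ is compact and has $m\le k+1$ connected components.*

*If $m\ge2$, there are a height function $f$, a numbering $\Sigma_1,\dots,\Sigma_m$ of the components, and numbers $t_0<\dots<t_m$, with $t_m=t_0+L$ when $M$ is compact, such that:*

1. *$\Sigma_a\subset f^{-1}([t_{a-1},t_a])$ for each $a$.*
2. *Each $N_{t_a}\setminus\Sigma$ is nonempty and lies in a single cell $\Omega_{\ell_a}$. Here $\ell_0=\ell_m$, and $\ell_1,\dots,\ell_m$ are distinct.*

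*For the perimeter, $m=k+1$ if and only if $u$ is a slab cluster.*

Taking $k=1$ gives the following dichotomy.

**Corollary.** *In any connected homogeneous Riemannian manifold, an isoperimetric region either has connected boundary or is a slab $f^{-1}((s,t))$ of a height function.*

The next theorem shows that Theorems A and B are sharp.

**Theorem C.** *Let $F$ be the perimeter and let $k\ge1$.*

1. *If $M$ is noncompact and not one-ended, then every minimizing $k$-cluster whose volumes are all sufficiently large is a slab cluster.*
2. *If $M$ is compact with $b_1(M)>0$, then it has a finite Riemannian cover, homogeneous and diffeomorphic to $M$, on which every minimizer with $k+1$ equal volumes is a slab cluster.*

Thus a manifold admitting a homogeneous metric has connected minimizing boundaries for all such metrics **if and only if** it is one-ended or compact with $b_1=0$. On every other such manifold, the bound $k+1$ is attained for each $k$, for a suitable homogeneous metric.

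The other thresholds are also sharp.

- The boundary of a standard double bubble in $\mathbb R^n$ is disconnected by its triple junction, which has finite $\mathcal H^{n-2}$ measure.
- Equality cannot be allowed in (1). For $\phi_{13}=\phi_{23}=1$ and $\phi_{12}=2$, the energy is $P(\Omega_1)+P(\Omega_2)$, which is minimized by two distant balls in $\mathbb R^n$.

### Method

Like [MN] and its classical predecessors, we slide one part of the boundary by isometries. We do not analyse the first contact. Instead we let the parts pass through one another, which produces a partition with some negative multiplicities. A rounding lemma turns an overlap of volume $\varepsilon$ into an energy gain of order $\varepsilon^{(n-1)/n}$. Restoring the volumes costs only $O(\varepsilon)$, so overlaps never occur.

The use of lattice coefficients is in the spirit of White's treatment of immiscible fluids [Wh]. Rounding by a random ordering of the labels is familiar from the multiway cut problem [CKR].

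We use the basic theory of $BV$ functions [AFP] and de Rham's theorem for distributional forms. We also use the isoperimetric inequality for small volumes [MN, Proposition 3.6]: there are $c_0,v_0>0$ with
$$P(A)\ge c_0|A|^{(n-1)/n}\qquad\text{whenever }|A|\le v_0. \tag{2}$$
Vectors in $\mathbb R^q$ and $\mathbb R^k$ carry the $\ell^1$ norm.

## 2. Two standard estimates

The arguments in this section go back to Almgren [Al]. We include them because we need general energies and some uniformity in the constants.

**Lemma 1.** *For each minimizer $u$ there are $\delta,\Lambda>0$ such that every cluster $w$ with $\|w-u\|_{L^1}\le\delta$ satisfies*
$$F(u)\le F(w)+\Lambda|V(w)-V(u)|.$$

*Proof.* Consider the linear map $X\mapsto(\int u^i\operatorname{div}X)_{i\le k}$ on smooth compactly supported vector fields. If $c\in\mathbb R^k$ annihilates its image, then $\sum_{i\le k}c_iu^i$ is constant. This function vanishes on $\Omega_q$, so $c=0$. Hence there are fields $X_1,\dots,X_k$ with $\int u^i\operatorname{div}X_j=\delta_{ij}$.

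Let $\Phi_s$ be the time-one flow of $\sum s_jX_j$, and set
$$\Psi_w(s)=V(w\circ\Phi_s^{-1})-V(w)=\Big(\int w^i(\operatorname{Jac}\Phi_s-1)\Big)_{i\le k}.$$
Then $\Psi_w(0)=0$ and $D\Psi_w(s)=I+O(|s|+\|w-u\|_{L^1})$. Choose $s_0$ and $\delta\le s_0/2$ so that $\|D\Psi_w(s)-I\|\le\frac12$ when $|s|\le s_0$ and $\|w-u\|_{L^1}\le\delta$.

By the contraction principle, there is $s$ with $\Psi_w(s)=V(u)-V(w)$ and $|s|\le2|V(u)-V(w)|$. The $\phi_{ij}$ are Lipschitz and bounded below, so minimality and the area formula give
$$F(u)\le F(w\circ\Phi_s^{-1})\le(1+C|s|)F(w).$$
We may assume $F(w)\le F(u)$, and the lemma follows with $\Lambda=2CF(u)$. ∎

*Remark.* Apart from $k$, $F$ and the local geometry of $M$, the constants $\delta,\Lambda$ depend only on upper bounds for $F(u)$, for the norms $\|X_j\|_{C^3}$, and for the volume of the 1-neighbourhood of $\bigcup_j\operatorname{spt}\operatorname{div}X_j$.

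**Lemma 2.** *For each minimizer there are $c,C,r_0>0$ such that, for all $x\in\Sigma$, $r\le r_0$ and $i\le q$,*
$$|B(x,r)\setminus\Omega_i|\ge cr^n,\qquad \mathcal H^{n-1}(J\cap B(x,r))\le Cr^{n-1}.$$
*The constants depend only on $\delta$, $\Lambda$, $F$ and the local geometry of $M$. In particular, $\Sigma$ is compact and $|\Sigma|=0$.*

*Proof.* Put $y(r)=|B(x,r)\setminus\Omega_i|$. This is positive for $r>0$ because $x\in\operatorname{spt}Du$. For almost every small $r$, apply Lemma 1 to the cluster equal to $e_i$ in $B(x,r)$ and to $u$ outside. This gives
$$\mathcal H^{n-1}(J\cap B(x,r))\le C\big(y'(r)+y(r)\big),$$
which implies the upper bound.

The isoperimetric inequality for subsets of small balls now gives
$$c\,y^{(n-1)/n}\le P(B(x,r)\setminus\Omega_i)\le\mathcal H^{n-1}(J\cap B(x,r))+y'\le C(y'+y).$$
For small $r$ the term $Cy$ can be absorbed on the left. Hence $(y^{1/n})'$ is bounded below by a positive constant, which gives the lower bound.

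Taking $i=q$ and using $|M\setminus\Omega_q|<\infty$ shows that $\Sigma$ is bounded. No point of $\Sigma$ is a density point of a cell, so $|\Sigma|=0$. ∎

## 3. Signed clusters

Let $\mathcal A=\{x\in\mathbb Z^q:\sum_i x_i=1\}$. A *signed cluster* is a map $E:M\to\mathcal A$ with $E-e_q\in BV(M;\mathbb R^q)$. Define $V(E)$ as before, and put
$$\theta(x)=\sum_i\max(-x_i,0),\qquad \varepsilon(E)=\int_M\theta(E).$$
For $x\in\mathcal A$ we have $\theta(x)=0$ exactly when $x\in\Delta$. So $E$ is a cluster exactly when $\varepsilon(E)=0$.

By (1), invariance, and compactness of the unit sphere, there is $\lambda\in[1,2)$ such that
$$\phi_{il}\le\lambda\phi_{ij}\quad\text{and}\quad\phi_{lj}\le\lambda\phi_{ij} \tag{3}$$
whenever these functions are defined. The second inequality is an instance of the first, evaluated at $-\nu$.

For $z\in\mathbb Z^q$ with coordinate sum zero, define
$$\psi(z,\nu)=\min\Big\{\sum_p\phi_{i_pj_p}(\nu):\ z=\sum_p(e_{j_p}-e_{i_p})\Big\}.$$
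This is subadditive in $z$, and $\psi(-z,-\nu)=\psi(z,\nu)$.

Also $\psi(e_j-e_i,\nu)=\phi_{ij}(\nu)$. Indeed, any representation of $e_j-e_i$ has a term with $i_p=i$ and a term with $j_p=j$. If these are different terms, each costs more than $\phi_{ij}(\nu)/2$ by (3).

Let $\mu=z\otimes\nu\,\mathcal H^{n-1}\llcorner R$, where $R$ is rectifiable with unit normal $\nu$ and $z:R\to\mathbb Z^q$ has coordinate sum zero. Put
$$F(\mu)=\int_R\psi(z,\nu)\,d\mathcal H^{n-1}.$$
Setting $F(E)=F(DE)$ extends the energy to signed clusters. For Borel sets $K$ and $g\in G$ we have
$$F(\mu+\mu')\le F(\mu)+F(\mu'),\quad F(\mu)=F(\mu\llcorner K)+F(\mu\llcorner K^c),\quad F(g^*\mu)=F(\mu). \tag{4}$$
The inequality holds because the normals of two rectifiable sets agree up to sign almost everywhere on their intersection.

**Lemma 3 (rounding).** *There is $\kappa>0$ such that, for every signed cluster $E$, there is a cluster $w$ with*
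$$\|w-E\|_{L^1}=2\varepsilon(E),\qquad F(w)+\kappa\,|D(\theta\circ E)|(M)\le F(E).$$
*If $\varepsilon(E)\le v_0$, then $F(w)\le F(E)-\kappa c_0\,\varepsilon(E)^{(n-1)/n}$.*

*Proof.* Order the labels $1,\dots,q$ uniformly at random. For $x\in\mathcal A$, let $\operatorname{pos}(x)=\{i:x_i>0\}$, which is nonempty. Put $\rho(x)=e_i$, where $i$ is the first element of $\operatorname{pos}(x)$. Since $|x|=1+2\theta(x)$, we always have $|x-\rho(x)|=2\theta(x)$.

Let $\kappa=(1-\lambda/2)\min_{i\neq j,\,\nu}\phi_{ij}(\nu)$. We claim that for all $x,y\in\mathcal A$ and all $\nu$,
$$\mathbb E\,\psi(\rho(y)-\rho(x),\nu)+\kappa|\theta(y)-\theta(x)|\le\psi(y-x,\nu). \tag{5}$$

By summing along an optimal representation of $y-x$, it suffices to treat $y=x+e_j-e_i$. Write
$$d=\phi_{ij}(\nu),\qquad Q=\operatorname{pos}(x)\cap\operatorname{pos}(y),\qquad r=\#Q.$$
Then $\operatorname{pos}(x)$ is $Q$ or $Q\sqcup\{i\}$, and $\operatorname{pos}(y)$ is $Q$ or $Q\sqcup\{j\}$. Also $|\theta(y)-\theta(x)|\le1$.

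*Case 1: at least one of the two sets equals $Q$.* Then $r\ge1$, and $\rho(x)\ne\rho(y)$ has probability at most $1/(r+1)\le1/2$. On that event the cost is $\phi_{il}(\nu)$ or $\phi_{lj}(\nu)$ for some $l\in Q$, which is at most $\lambda d$. So the left side of (5) is at most $\lambda d/2+\kappa\le d$.

*Case 2: neither set equals $Q$.* Then $(x_i,x_j)=(1,0)$ and $(y_i,y_j)=(0,1)$, so $\theta(x)=\theta(y)$. There are three possibilities.

- With probability $\frac{2}{(r+1)(r+2)}$, both $i$ and $j$ precede all of $Q$. The cost is $d$.
- With probability $\frac{2r}{(r+1)(r+2)}$, exactly one of them precedes all of $Q$. The cost is at most $2d$.
- Otherwise $\rho(x)=\rho(y)$.

The expected cost is at most $\frac{2+4r}{r^2+3r+2}\,d$. This is at most $d$ because $r\le r^2$, and (5) is proved.

The maps $\rho$ and $\theta$ are Lipschitz on $\mathcal A$. So $\rho\circ E$ is a cluster and $\theta\circ E$ is an integer-valued $BV$ function. Both jump only on the jump set of $E$, with traces $\rho(E^\pm)$ and $\theta(E^\pm)$. Integrating (5) over that set gives
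$$\mathbb E\,F(\rho\circ E)+\kappa|D(\theta\circ E)|(M)\le F(E).$$
Take $w=\rho\circ E$ for the best ordering.

Finally, if $\varepsilon(E)\le v_0$, the coarea formula and (2) give
$$|D(\theta\circ E)|(M)=\sum_{p\ge1}P(\{\theta\circ E\ge p\})\ge c_0\sum_{p\ge1}|\{\theta\circ E\ge p\}|^{\frac{n-1}n}\ge c_0\,\varepsilon(E)^{\frac{n-1}n}.\qquad∎$$

**Lemma 4 (no overlap).** *Let $u$ be a minimizer. Let $(E_t)_{0\le t\le1}$ be signed clusters such that $t\mapsto E_t-u$ is continuous in $L^1$ and*
$$E_0=u,\qquad V(E_t)=V(u),\qquad F(E_t)\le F(u).$$
*Then every $E_t$ is a cluster.*

*Proof.* The function $\varepsilon_t=\varepsilon(E_t)$ is continuous and vanishes at $0$. It suffices to show that its zero set is open.

Suppose $\varepsilon_s=0$. Then $E_s$ is a minimizer; let $\delta,\Lambda$ be its constants from Lemma 1. Let $w_t$ be the rounding of $E_t$. Then $\|w_t-E_s\|_{L^1}\to0$ as $t\to s$, and $|V(w_t)-V(E_s)|\le2\varepsilon_t$. So for $t$ near $s$,
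$$F(u)=F(E_s)\le F(w_t)+2\Lambda\varepsilon_t\le F(u)-\kappa c_0\varepsilon_t^{(n-1)/n}+2\Lambda\varepsilon_t.$$
Since $\varepsilon_t\to0$, this forces $\varepsilon_t=0$ for $t$ near $s$. ∎

We will combine Lemma 4 with an elementary fact:
$$\text{if }\mathcal X,\mathcal Y\subset\mathbb Z^q\text{ are nonempty and }\mathcal X+\mathcal Y\subset\Delta,\text{ then }\mathcal X\text{ or }\mathcal Y\text{ is a single point.} \tag{6}$$
Indeed, a sum of two basis vectors determines its summands up to order. So the identity $(x+y)+(x'+y')=(x+y')+(x'+y)$ forces $x=x'$ or $y=y'$.

## 4. Proof of Theorem A

The next proposition holds on every $M$.

**Proposition 5.** *Let $u$ be a minimizer and $K$ a Borel set. If $Du\llcorner K=Dw$ for some compactly supported $w\in BV(M;\mathbb R^q)$, then $Du\llcorner K$ equals $0$ or $Du$.*

*Proof.* Each $Dw^i$ consists only of a jump part, with integer jumps. By the chain rule [AFP, Theorem 3.96], $\exp(2\pi\sqrt{-1}\,w^i)$ is constant. The sum $\sum_iw^i$ is also constant. Hence $w$ takes values in $\mathbb Z^q$ and has coordinate sum zero, after subtracting a constant if $M$ is compact.

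For $g\in G$ define the signed cluster
$$E_g=(u-w)+w\circ g.$$
It depends continuously on $g$ in $L^1$ and has $V(E_g)=V(u)$. By (4),
$$F(E_g)\le F(Du\llcorner K^c)+F(Du\llcorner K)=F(u).$$
Since $G$ is path connected, Lemma 4 shows that every $E_g$ is a cluster.

Let $\mathcal X$ and $\mathcal Y$ be the sets of values taken on sets of positive volume by $u-w$ and by $w$, respectively. Given $x\in\mathcal X$ and $y\in\mathcal Y$, choose $g$ that maps a density point of $\{u-w=x\}$ to a density point of $\{w=y\}$. Then $E_g=x+y$ on a set of positive volume, so $x+y\in\Delta$. By (6), either $w$ or $u-w$ is constant. ∎

**Lemma 6.** *If $M$ is noncompact, every compactly supported closed 1-form with measure coefficients equals $Dw$ for some $w\in BV_{\mathrm{loc}}$.*

*Proof.* By transitivity, any loop can be moved off the support by an element of $G$. Since $G$ is connected, the moved loop is homotopic to the original one. So all periods vanish and the form is exact. A distribution whose derivative is a measure lies in $BV_{\mathrm{loc}}$. ∎

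**Proof of Theorem A(2).** Suppose $Du\llcorner K$ is closed. If $M$ is compact with $b_1=0$, this form is exact, and Proposition 5 applies.

If $M$ is one-ended, Lemmas 2 and 6 give a primitive $w$. It is constant on the unique unbounded component of $M\setminus\Sigma$, and the complement of that component is compact. Subtract this constant and apply Proposition 5. ∎

**Proof of Theorem A(1).** Suppose $\Sigma\setminus S=A\sqcup A'$, with $A$ and $A'$ nonempty and relatively closed. The open sets
$$U=\{\operatorname{dist}(\cdot,A)<\operatorname{dist}(\cdot,A')\},\qquad U'=\{\operatorname{dist}(\cdot,A')<\operatorname{dist}(\cdot,A)\}$$
are disjoint and contain $A$ and $A'$, respectively. The set $S'=\Sigma\setminus(U\cup U')$ is a compact subset of $S$.

Put $\mu=Du\llcorner U$. Near every point outside $S'$, the form $\mu$ equals $Du$ or $0$. So it is closed on $M\setminus S'$. We claim that it is closed on $M$.

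We may assume $S'\neq\emptyset$, so that $n\ge3$. Given a small $\epsilon>0$, cover $S'$ by finitely many balls $B(x_j,r_j)$ with $x_j\in S'$ and $\sum r_j^{n-2}<\epsilon$. Choose smooth functions $0\le\eta_j\le1$ that vanish on $B(x_j,r_j)$, equal $1$ outside $B(x_j,2r_j)$, and satisfy $|d\eta_j|\le2/r_j$. Let $\eta=\prod_j\eta_j$.

By Lemma 2, the form $d(\eta\mu)=d\eta\wedge\mu$ has mass at most $C\sum r_j^{n-2}$, and $\mu-\eta\mu$ has mass at most $C\sum r_j^{n-1}$. Letting $\epsilon\to0$ gives $d\mu=0$.

By part (2), $\mu$ equals $0$ or $Du$. This is impossible, since both $U$ and $U'$ meet $\operatorname{spt}Du$.

The case $S=\emptyset$ shows that $\Sigma$ is connected, and it is compact by Lemma 2. ∎

## 5. Proof of Theorem B

### Height functions

**Lemma 7.**

1. *If $M$ is noncompact and not one-ended, it has a height function.*
2. *If $M$ is compact, every nonzero integral class in $H^1(M;\mathbb R)$ is a multiple of $[df]$ for some height function $f$.*
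3. *If $M$ is compact, two classes in $H^1(M;\mathbb R)$ with zero cup product are linearly dependent.*

*Proof.* (1) Write $M=G/G_o$, where the stabilizer $G_o$ is compact. By the Cartan–Malcev–Iwasawa theorem [Ho, Chapter XV], $G_o$ lies in a connected maximal compact subgroup $Q$, and $G/Q$ is diffeomorphic to some $\mathbb R^d$.

The bundle $M\to G/Q$ is therefore trivial, with compact connected fibre $Q/G_o$. The hypotheses force $d=1$. Give $G/Q$ an invariant metric. The connected group $G$ then acts on this line by translations, and the projection, suitably scaled, is a height function.

(2) Since $G$ acts trivially on cohomology, harmonic forms are $G$-invariant. So the harmonic representative of the class has constant length. Scale it to unit length, and let $L\mathbb Z$ be its group of periods. Integration gives a submersion $f:M\to\mathbb R/L\mathbb Z$. This is a fibre bundle that is surjective on $\pi_1$, so its fibres are connected.

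(3) Let $\alpha,\beta$ be linearly independent harmonic 1-forms. Pull them back to the compact group $G$ by an orbit map. The pullbacks are independent, closed and left-invariant. They annihilate $[\mathfrak g,\mathfrak g]$, so they are bi-invariant.

Their wedge product is then a nonzero bi-invariant form. It is harmonic for a bi-invariant metric, and hence not exact. So $\alpha\wedge\beta$ is not exact. ∎

Let $f$ be a height function. Then $f(gx)=f(x)+\tau(g)$ for a homomorphism $\tau$ from $G$ onto the base. The kernel of $\tau$ acts transitively on each fibre. Since the fibres are connected, so does its identity component, which we call $H$.

All fibres are congruent; let $\sigma$ be their area. The function $\operatorname{div}\nabla f$ is constant by invariance. It is zero by the divergence theorem applied between two fibres.

If $M$ is noncompact, put $\widetilde M=M$. If $M$ is compact, put
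$$\widetilde M=\{(x,t)\in M\times\mathbb R:\ f(x)=t\bmod L\},$$
with $H$ acting on the first coordinate. We use the same notation for objects on $M$ and for their lifts. The flow of $\nabla f$ identifies $\widetilde M$ with $N_0\times\mathbb R$, the field $\nabla f$ with $\partial_t$, and the volume with the product measure.

### The proof

We may assume that $\Sigma$ is disconnected. Call a relatively open and closed subset $K\subset\Sigma$ a *part*, and call it *proper* if $K\ne\emptyset,\Sigma$. The form $\mu_K=Du\llcorner K$ has support $K$. Near each point it has the primitive $u$ or $0$, so it is closed and has integer periods.

**Step 1: a common height function.** If $M$ is noncompact, it is not one-ended by Theorem A. Lemma 7 then gives a height function $f$.

Suppose $M$ is compact. Let $\chi$ be a cutoff that equals $1$ near $K$ and is supported in a small neighbourhood of $K$. Then $\mu_K=D(\chi u)-u\,d\chi$, and $u\,d\chi$ is smooth. So the classes of disjoint parts $K,K'$ have smooth representatives with disjoint supports, and
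$$[\mu_K^i]\smile[\mu_{K'}^j]=0\qquad\text{for all }i,j.$$
This also holds for $K=K'$, since $[\mu_K]=-[\mu_{\Sigma\setminus K}]$. By additivity it holds for all pairs of parts.

By Proposition 5, $[\mu_K]\ne0$ for every proper part. Lemma 7 therefore gives a height function $f$ such that every class $[\mu_K^i]$ is a multiple of $[df]$.

In both cases, using Lemma 6 when $M$ is noncompact, $\mu_K$ has a primitive $w_K:\widetilde M\to\mathbb Z^q$. It has constant coordinate sum and is locally constant off $K$. Define
$$z_K=\begin{cases}w_K|_{t\gg0}-w_K|_{t\ll0}&\text{if $M$ is noncompact,}\\ w_K(x,t+L)-w_K(x,t)&\text{if $M$ is compact.}\end{cases}$$
This is a constant vector in $\mathbb Z^q$, and it is additive in $K$. If $z_K=0$, then $\mu_K$ has a compactly supported primitive on $M$. So Proposition 5 gives
$$z_K\ne0\qquad\text{for every proper part }K. \tag{7}$$

Integrating $\partial_tw_K$ in the product coordinates gives $\int_M\mu_K(\nabla f)=\sigma z_K$. Each coordinate of $u$ jumps by at most $1$. Hence every proper part satisfies
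$$\mathcal H^{n-1}(J\cap K)\ge\int_{J\cap K}|\langle\nu,\nabla f\rangle|\,d\mathcal H^{n-1}\ge\sigma. \tag{8}$$
This bounds the number of pairwise disjoint nonempty parts. So $\Sigma$ has finitely many components $\Sigma_1,\dots,\Sigma_m$, and each is a part. Write $w_a=w_{\Sigma_a}$ and $I_a=f(\Sigma_a)$.

**Step 2: different components occupy different heights.** We first record an observation.

$(*)$ *Let $K$ be a part and $T$ an open subset of the base. If $w_K$ is constant on $N_t\setminus\Sigma$ for each $t\in T$, then $K\cap f^{-1}(T)$ is a union of fibres.*

Indeed, since $|\Sigma|=0$, we have $w_K\circ h=w_K$ almost everywhere over $T$, for each $h\in H$. So the support of $\mu_K$ over $T$ is $H$-invariant.

Let $T_a$ be the set of $t$ for which $w_a$ takes at least two values on $N_t\setminus\Sigma$. In the compact case this does not depend on the lift of $t$. The set $T_a$ is open, and $T_a\subset I_a$ because the fibres are connected.

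For $h\in H$, the difference $w_a\circ h-w_a$ defines a compactly supported function on $M$. Its integral is zero, since $h$ acts isometrically on each fibre. So
$$E_h=u+(w_a\circ h-w_a)$$
is a signed cluster with $V(E_h)=V(u)$. Its derivative is $\mu_{\Sigma\setminus\Sigma_a}+h^*\mu_{\Sigma_a}$, so $F(E_h)\le F(u)$ by (4). By Lemma 4, every $E_h$ is a cluster.

Given $x,y\in N_t\setminus\Sigma$, choose $h\in H$ with $hx=y$. Near $x$, the map $E_h$ has the constant value $(u-w_a)(x)+w_a(y)$, which must lie in $\Delta$. By (6), $u-w_a$ is constant on $N_t\setminus\Sigma$ for each $t\in T_a$.

Now $(*)$ shows that $(\Sigma\setminus\Sigma_a)\cap f^{-1}(T_a)$ is a union of fibres. But every fibre over $T_a$ meets $\Sigma_a$, so this union is empty. Thus
$$I_b\cap T_a=\emptyset\qquad\text{for }b\ne a. \tag{9}$$

We apply $(*)$ twice more.

- The set $T_a$ is dense in the interior of $I_a$. Otherwise $\Sigma_a$ would contain the whole preimage of an open interval, contradicting $|\Sigma|=0$.
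- If $I_a$ is a point, then $T_a=\emptyset$, so $\Sigma_a$ is a whole fibre. In that case $I_a$ is disjoint from every other $I_b$.

Together with (9), these facts show that $I_b$ misses the interior of $I_a$ whenever $b\ne a$. In particular, no $I_a$ is the whole circle. So the $I_a$ are closed intervals that meet at most in endpoints, and a degenerate one meets no other.

**Step 3: the labels are distinct.** Number the intervals in their linear or cyclic order. Choose $t_0<\dots<t_m$ with $I_a\subset[t_{a-1},t_a]$, and with $t_m=t_0+L$ in the compact case. We can arrange that each $t_a$ either lies in none of the intervals or is a common endpoint of two of them.

In either case $N_{t_a}\not\subset\Sigma$, because a connected fibre is not the disjoint union of two nonempty closed sets.

No $t_a$ is interior to any $I_b$, so $t_a\notin T_b$. Hence $w_b$ has a single value $w_b(t_a)$ on $N_{t_a}\setminus\Sigma$. Since $u-\sum_bw_b$ is constant, $u$ also has a single value $e_{\ell_a}$ there. We have $\ell_0=\ell_m$: the two fibres coincide if $M$ is compact, and both labels equal $q$ otherwise.

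For $b\ne a$, the function $w_b$ is constant on the connected slab $\{t_{a-1}<t<t_a\}$. So $w_b(t_a)=w_b(t_{a-1})$. Therefore
$$e_{\ell_a}-e_{\ell_{a-1}}=w_a(t_a)-w_a(t_{a-1})=w_a(t_m)-w_a(t_0)=z_{\Sigma_a}.$$
Suppose $\ell_a=\ell_b$ with $1\le a<b\le m$. Then the proper part $K=\Sigma_{a+1}\cup\dots\cup\Sigma_b$ has $z_K=0$, contradicting (7). So $\ell_1,\dots,\ell_m$ are distinct, and $m\le q=k+1$.

**Step 4: equality.** Let $F$ be the perimeter and suppose $m=q$. A slab cluster with the given volumes has perimeter $q\sigma$, so $\mathcal H^{n-1}(J)\le q\sigma$. Hence equality holds in (8) for every component, and $\nu=\pm\nabla f$ almost everywhere on $J$.

It follows that $Du$ annihilates the vector fields generating $H$, so $u$ is $H$-invariant. Each $\Sigma_a$ is then a connected union of fibres with zero volume, and so is a single fibre. Thus $u$ is a slab cluster. The converse holds by definition. ∎

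## 6. Proof of Theorem C

By Lemma 7, $M$ has a height function $f$. In case (1), set $M'=M$ and $L=1$. In case (2), let $M'$ be one of the cyclic covers
$$M_j=\{(x,t)\in M\times\mathbb R/jL\mathbb Z:\ f(x)=t\bmod L\}.$$
Each $M_j$ is connected, and it is homogeneous because Killing fields lift. It has the height function $t$, which we again denote by $f$. The fibre area is still $\sigma$.

**Claim.** *There is $v_*$, independent of $j$, such that every minimizer on $M'$ whose cells all have volume at least $v_*$ is a slab cluster.*

*Proof.* Let $u$ be a minimizer whose cells all have volume at least $v$. All constants below are independent of $u$, $v$ and $j$. Comparison with slabs gives $F(u)\le q\sigma$.

Divide $M'$ into the blocks $Z=f^{-1}((pL,(p+1)L))$, $p\in\mathbb Z$. These are mutually isometric connected smooth domains of volume $\sigma L$. The relative isoperimetric inequality in a block gives, for each $i$,
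$$\sum_Z\min(|Z\cap\Omega_i|,|Z\setminus\Omega_i|)\le C\,P(\Omega_i)\le C_0.$$
So $\Omega_i$ fills more than half of each of at least $(v-C_0)/(\sigma L)$ blocks. One of these blocks, $Z_i$, satisfies
$$|Z_i\setminus\Omega_i|\le\epsilon:=\frac{C_0\sigma L}{v-C_0}.$$
For large $v$, the blocks $Z_1,\dots,Z_q$ are distinct.

Fix $\beta\in C_c^\infty((0,L))$ with $\beta\geq0$ and $\int\beta=1/\sigma$. Let $\beta_i$ be its translate to the interval $f(Z_i)$. For $i\le k$, let $\zeta_i$ be a compactly supported primitive of $\beta_i-\beta_q$ on the base, with $|\zeta_i|\le1/\sigma$.

The fields $Y_i=\zeta_i(f)\nabla f$ have uniformly bounded $C^3$ norms. Their divergences $(\beta_i-\beta_q)(f)$ are supported in $Z_1\cup\dots\cup Z_q$, and
$$\int u^l\operatorname{div}Y_i=\delta_{il}+O(\epsilon)\qquad(i,l\le k).$$
For large $v$, the fields $X_i$ in Lemma 1 can therefore be taken to be linear combinations of the $Y_i$ with bounded coefficients. By the remark after that lemma, the constants $c,r_0$ in Lemma 2 are then uniform.

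Put $r=\min(r_0,L/3)$, and take $v$ so large that $\epsilon<\min(cr^n,\sigma L/3)$. By Lemma 2, the middle third of $Z_i$ misses $\Sigma$. Being connected, it lies in a single cell. Its volume exceeds $\epsilon$, so this cell is $\Omega_i$.

Cut $M'$ along the middle fibres of $Z_1,\dots,Z_q$ in the compact case, and of $Z_1,\dots,Z_k$ in the noncompact case. This leaves $q$ connected open sets, and $u$ is nonconstant on each of them. The cuts miss $\Sigma$, so $\Sigma$ has at least $q$ components. By Theorem B, $u$ is a slab cluster. ∎

The claim proves (1). Since $|M_j|\to\infty$, it also proves (2) once we show that $M_j$ is diffeomorphic to $M$ for arbitrarily large $j$.

The homomorphism $\tau:G\to\mathbb R/L\mathbb Z$ is onto, and $G$ is compact and connected. So $\tau$ is nontrivial on a maximal torus, and hence on one of its circle factors. This gives a homomorphism $\gamma:\mathbb R/L\mathbb Z\to G$ and an integer $p\ge1$ with $\tau(\gamma(s))=ps$.

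For $l\in\mathbb N$ and $j=1+lp$, define
$$M\to M_j,\qquad x\mapsto\big(\gamma(l f(x))\,x,\ j f(x)\big).$$
This smooth map covers the diffeomorphism $t\mapsto jt$ from $\mathbb R/L\mathbb Z$ to $\mathbb R/jL\mathbb Z$. It maps each fibre isometrically onto a fibre. Hence it is a diffeomorphism. ∎

## References

[Al] F. J. Almgren, Jr., *Existence and regularity almost everywhere of solutions to elliptic variational problems with constraints*, Mem. Amer. Math. Soc. 4 (1976), no. 165.

[AFP] L. Ambrosio, N. Fusco and D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems*, Oxford University Press, 2000.

[BR] V. Bayle and C. Rosales, *Some isoperimetric comparison theorems for convex bodies in Riemannian manifolds*, Indiana Univ. Math. J. 54 (2005), 1371–1394.

[Ca] K. Castro, *Isoperimetric inequalities in cylinders with density*, Nonlinear Anal. 217 (2022), 112726.

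[CH+] J. Corneli, P. Holt, G. Lee, N. Leger, E. Schoenfeld and B. Steinhurst, *The double bubble problem on the flat two-torus*, arXiv:math/0308262.

[CKR] G. Călinescu, H. Karloff and Y. Rabani, *An improved approximation algorithm for multiway cut*, J. Comput. System Sci. 60 (2000), 564–574.

[CP] D. Carazzato and A. Pratelli, *Non-connected minimal clusters of small volume in a compact Finsler manifold*, arXiv:2611.12507.

[Ho] G. Hochschild, *The Structure of Lie Groups*, Holden-Day, 1965.

[MMPR] W. H. Meeks III, P. Mira, J. Pérez and A. Ros, *Isoperimetric domains of large volume in homogeneous three-manifolds*, arXiv:1303.4222.

[MN] E. Milman and J. Neeman, *On the connectedness of a minimizing cluster's boundary*, arXiv:2512.15403.

[NP] S. Nardulli and A. Pratelli, *Connectedness properties of small minimal clusters in Riemannian or Finsler manifolds*, arXiv:2504.20587.

[RV] M. Ritoré and E. Vernadakis, *Large isoperimetric regions in the product of a compact manifold with Euclidean space*, Adv. Math. 306 (2017), 958–972.

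[SZ] P. Sternberg and K. Zumbrun, *On the connectivity of boundaries of sets minimizing perimeter subject to a volume constraint*, Comm. Anal. Geom. 7 (1999), 199–220.

[Wh] B. White, *Existence of least-energy configurations of immiscible fluids*, J. Geom. Anal. 6 (1996), 151–161.
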